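# On Lasso estimation of the drift in high dimensional diffusion models at arbitrary sampling times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse drift estimation for a high dimensional diffusion from discrete observations of one trajectory. For Langevin diffusions we prove an oracle inequality for a convex Lasso estimator that holds for every sampling design and has no discretisation error. It requires no convexity of the potential, no bound on the mixing time and no stationarity. For networks of oscillators we prove a matching lower bound, which determines the minimax rate for all designs. For drifts that are not gradients we obtain the same rate at a fixed sampling step that does not depend on the dimension or the time horizon. The main tool is an exponential inequality for discretely sampled diffusions, derived from the dimension-free Harnack inequality.

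## 1. Introduction

Statistical inference for diffusion processes is well understood in fixed dimension [20]. The high dimensional theory is more recent. It was first developed for sparse Ornstein–Uhlenbeck models [8, 11, 12], and Ciołek, Marushkevych and Podolskij [9] extended it to general drift functions; see also [1, 25]. These results assume a continuous record of an ergodic process, and their constants depend on its rate of mixing. In [9] the process is stationary and the drift is strongly monotone.

Both requirements are serious for the particle systems that motivate the theory. First, data are discrete, and the available bounds treat sampling as a perturbation. For $n$ observations at step $\Delta$ and sparsity $s$, Amorino, Pina and Podolskij [2] recover the continuous time rate when $s^2dn\Delta^2\to0$. For Ornstein–Uhlenbeck models, Dexheimer and Jeszka [10] obtain a discretisation error of order $d^2\Delta^2$. Neither bound gives consistency at fixed $\Delta$, and the low frequency theory [14, 26] concerns fixed dimension. Second, strong monotonicity excludes phase transitions and metastability. Without it the mixing time can be exponential in the dimension.

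We remove both requirements for the model
$$dX_t=-b(X_t)\,dt+dW_t,\qquad b=b_{\theta_0},\qquad b_\theta=\phi_0+\sum_{j=1}^p\theta_j\phi_j. \tag{1.1}$$
Here $W$ is a $d$-dimensional Brownian motion independent of $X_0$, the $\phi_j$ are known, possibly nonlinear, vector fields, and $\theta_0$ has $s$ non-zero entries. We observe $X$ at arbitrary deterministic times $1\le t_1<\dots<t_n$. Put $t_{n+1}=t_n+1$ and
$$w_k=\min(t_{k+1}-t_k,1),\qquad N=\sum_{k=1}^nw_k. \tag{1.2}$$
Thus $N=t_n-t_1+1$ if all gaps are at most one, and $N=n$ if all gaps are at least one. Our results are as follows.

1. If $b$ is a gradient, a convex Lasso estimator satisfies
$$\|\widehat\theta-\theta_0\|^2\lesssim\frac{s\log p+\Sigma^+}{N}$$
with high probability (Theorem 5.1). The constant depends neither on the design nor on the mixing time. The variable $\Sigma$ is the entropy produced during the observation period. It vanishes in equilibrium, and on the torus $\mathbb E\Sigma^+=O(d)$ for every initial law.
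2. For oscillator networks of any fixed coupling strength, this estimator is minimax optimal for every design (Theorem 5.3). Hence sampling more than once per unit of time does not improve the rate, and neither does waiting for the process to mix between observations.
3. If $b$ is not a gradient, no bound can be uniform over designs. For network models we nevertheless obtain the same rate at every fixed step below a threshold that does not depend on $d$, $p$ or $n$ (Theorem 5.4).

Unlike [9], we only treat drifts that are linear in the parameter.

The contrast function is classical. It corresponds to the moment conditions of Hansen and Scheinkman [15] and Kessler [18], and to the score matching of Hyvärinen [16]. Its $l_1$-penalised version was studied for independent data in [22]. The new ingredient is Theorem 4.2, by which the associated noise term obeys an exponential bound of martingale type along any sampling design. The proof combines Wang's Harnack inequality [33] with a change of variables.

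Graphical models have been learned from Glauber dynamics without mixing assumptions in [7, 13, 30, 32], where the individual updates of the chain are observed. The idea that a slowly mixing chain is locally close to equilibrium appears in [23], and in [17], which treats independent samples from a metastable state of a discrete system. Our use of fresh noise to control the Gram matrix follows the spirit of [31].

Section 2 states the assumptions and examples. Section 3 contains the oracle inequality and Section 4 the concentration bounds. The error bounds and the lower bound are stated in Section 5. The longer proofs are collected in Section 6.

### Notation

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product of vectors, matrices and tensors, and $A^\star$ for the transpose. The operator norm is $\|A\|_{\rm op}$, and $\|A\|_{\rm row}=\max_i\sum_j|A_{ij}|$. The number of non-zero entries of $u$ is $\|u\|_0$, and $u|_S$ is obtained by setting the entries outside $S$ to zero. The unit vectors are $e_i$. A vector field $F$ has components $F^i$, and its Jacobian $\nabla F$ has rows $\nabla F^i$. We set
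$$F_u=\sum_{j=1}^pu_j\phi_j,\qquad \langle g\rangle_n=\frac1N\sum_{k=1}^nw_k\,g(X_{t_k}),\qquad \|F\|_n^2=\langle\|F\|^2\rangle_n .$$
The transition semigroup of $X$ is $(P_t)$, and $(\mathcal F_t)$ is generated by $X_0$ and $W$. We assume $p\ge2$, fix $\varepsilon\in(0,1)$ and put $q=\log(ep/\varepsilon)$.

## 2. Overview and examples

The state space is $\mathbb R^d$ or the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Functions on the torus are identified with periodic functions. Throughout the paper $\phi_0$ and $b$ are $C^1$, and for some $K\ge1$
$$\sup_x\|\nabla b(x)\|_{\rm op}\le K. \tag{2.1}$$
The results for arbitrary designs concern the Langevin equation.

**(A)** $b=\nabla V$, where $\mu(dx)=e^{-2V(x)}dx$ is a probability measure on the state space.

Under (A) the measure $\mu$ is invariant. We do not assume that $X_0\sim\mu$. The assumptions on the dictionary involve constants $R,\Lambda,\sigma\ge1$ and $l>0$.

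**(B)(a)** The set $\{1,\dots,p\}$ is partitioned into blocks. For each coordinate $i$, all $j\ge1$ with $\phi_j^i\not\equiv0$ lie in the same block. The parameter set is
$$\Theta=\{\theta\in\mathbb R^p:\ \|\theta|_J\|_1\le R\text{ for every block }J\}.$$

**(b)** For $j\ge1$ the field $\phi_j$ is $C^2$ with bounded first and second derivatives, and $\|\nabla\phi_j\|_{\rm row}\le\Lambda$. There are functions $\chi_j\ge0$ such that
$$\|\phi_j\|^2+\|\nabla\phi_j\|^2\le\chi_j^2,\qquad \max_{j,k}\mathbb E[\chi_j(X_{t_k})^{2q}]\le\sigma^{2q}.$$
The gradients of $\langle\phi_j,\phi_{j'}\rangle$ and $\langle\nabla\phi_j,\nabla\phi_{j'}\rangle$ have norm at most $\Lambda(\chi_j+\chi_{j'})$.

**(c)** For all $x$ and all $u\in\mathbb R^p$,
$$P_{1/K}(\|F_u\|^2)(x)\ge l\|u\|^2+\Lambda^{-1}P_{1/K}(\|\nabla F_u\|^2)(x).$$

A single block is always allowed in (a). In a network there is one block for each node, and $R$ bounds the total interaction at a node. For a bounded dictionary one takes $\chi_j=\sigma$. Condition (c) replaces the usual lower bound on the Fisher information, and its last term limits the oscillation of the dictionary. It involves the dynamics only over the time $1/K$. The next result verifies it with no information on $b$ beyond (2.1).

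**Proposition 2.1.** *Let $g$ be a real function and let $x$ be arbitrary.*

*(i) Suppose that $g(y)=\sum_\kappa c_\kappa e^{\mathrm i\langle\kappa,y\rangle}$, where each $\kappa\in\{-m,\dots,m\}^d$ has exactly $r\ge1$ non-zero entries. Then*
$$\sum_\kappa|c_\kappa|^2+P_{1/K}(\|\nabla g\|^2)(x)\le C(K,m,r)\,P_{1/K}(g^2)(x).$$

*(ii) If $g(y)=\langle v,y\rangle$ on $\mathbb R^d$, then $\|v\|^2\le9K\,P_{1/K}(g^2)(x)$.*

*Proof.* See Section 6.3. ∎

**Example 2.2.** In each case (B)(c) follows by applying Proposition 2.1 to the components of $F_u$ and summing.

(i) *(Oscillator networks)* On $\mathbb T^d$ let
$$b_\theta^i(x)=\sum_{j\ne i}\theta_{ij}\sin(x_i-x_j).$$
This is the noisy Kuramoto model on an unknown weighted graph. Here $p=d(d-1)$ and the blocks are the rows of $\theta$. If $\theta_0\in\Theta$ is symmetric, then (2.1), (A) and (B) hold with $K=2R$, $\sigma=2$, and with $l,\Lambda$ depending only on $R$. The coupling strength $R$ need not be small. Proposition 2.1 also covers higher harmonics and interactions of any fixed order.

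(ii) *(Particle systems with common parameters)* On $\mathbb T^d$, with indices taken modulo $d$, let
$$\phi_j=-\nabla\sum_i\cos(x_i-x_{i+j}),\qquad 1\le j\le p<d/2,$$
and $\phi_0=0$. There is one block. The assumptions hold with $K=4R$, $\sigma^2=10d$, $l=c(R)\,d$ and $\Lambda=\Lambda(R)$.

(iii) *(Soft spins and Ornstein–Uhlenbeck models)* On $\mathbb R^d$ let $b^i_\theta(x)=U'(x_i)+\sum_j\theta_{ij}x_j$, with the rows as blocks. Here $U$ is $C^2$ with $U''$ bounded, and it may have several wells. Assume that $\theta_0\in\Theta$ is symmetric and that the corresponding Gibbs density is integrable. Then the assumptions hold with $K=\sup|U''|+R$, $\Lambda=1/l=18K$ and $\chi_{ij}(x)=(1+x_j^2)^{1/2}$. If the variables $X^j_{t_k}$ have bounded sub-Gaussian norms, then $\sigma^2=O(q)$. ∎

## 3. Oracle inequality for the Lasso estimator

We define
$$\mathcal L_n(\theta)=\big\langle\|b_\theta\|^2-\operatorname{div}b_\theta\big\rangle_n,\qquad \widehat\theta\in\operatorname*{argmin}_{\theta\in\Theta}\big(\mathcal L_n(\theta)+\lambda\|\theta\|_1\big). \tag{3.1}$$
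This is a convex quadratic program, and it splits into one program for each block. It involves no increments of $X$. The noise term is expressed through the Stein operator
$$\mathcal SF=\operatorname{div}F-2\langle b,F\rangle.$$
In Sections 3 and 4 the drift $b$ need not belong to the parametric family.

**Lemma 3.1** (Basic inequality). *For $\theta\in\Theta$ and $u=\widehat\theta-\theta$,*
$$\|b_{\widehat\theta}-b\|_n^2+\|F_u\|_n^2\le\|b_\theta-b\|_n^2+\langle\mathcal SF_u\rangle_n+\lambda(\|\theta\|_1-\|\widehat\theta\|_1).$$

*Proof.* Up to an additive constant, $\mathcal L_n(\theta)=\|b_\theta-b\|_n^2-\langle\mathcal S(b_\theta-b)\rangle_n$. Subtract $\|F_{\theta-\widehat\theta}\|_n^2$ from the objective in (3.1). The result is still convex and has the same directional derivatives at $\widehat\theta$. It is therefore also minimised over $\Theta$ at $\widehat\theta$, which is the claim. ∎

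Put $Q(u)=\frac12\|F_u\|_n^2+\frac1{2\Lambda}\|\nabla F_u\|_n^2$. For a possibly random $\delta\ge0$, define
$$\mathcal T=\Big\{\langle\mathcal SF_u\rangle_n\le Q(u)+\tfrac\lambda4\|u\|_1+\delta\ \text{ for all }u\in2\Theta\Big\},$$
$$\mathcal T'=\Big\{\|F_u\|_n^2\ge l\|u\|^2+\Lambda^{-1}\|\nabla F_u\|_n^2-\tfrac\lambda2\|u\|_1\ \text{ for all }u\in2\Theta\Big\}.$$
The set $\mathcal T$ controls the noise. As in [6], the term $\delta$ does not enter the tuning parameter. The set $\mathcal T'$ is a restricted eigenvalue condition whose remainder is absorbed by the penalty, as in [24].

**Theorem 3.2.** *On $\mathcal T\cap\mathcal T'$ the following holds for every $\theta\in\Theta$. If $S=\{j:\theta_j\ne0,\ \theta_j\neq\widehat\theta_j\}$ has at most $s$ elements, in particular if $\|\theta\|_0\le s$, then*
$$\|b_{\widehat\theta}-b\|_n^2+\frac l4\|\widehat\theta-\theta\|^2+\frac\lambda2\|\widehat\theta-\theta\|_1\le\|b_\theta-b\|_n^2+\frac{4s\lambda^2}{l}+\delta .$$

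*Proof.* The vector $u=\widehat\theta-\theta$ lies in $2\Theta$. On $\mathcal T'$ we have $Q(u)\le\|F_u\|_n^2-\frac l2\|u\|^2+\frac\lambda4\|u\|_1$. Lemma 3.1 and the definition of $\mathcal T$ give
$$\|b_{\widehat\theta}-b\|_n^2+\frac l2\|u\|^2\le\|b_\theta-b\|_n^2+\frac\lambda2\|u\|_1+\lambda(\|\theta\|_1-\|\widehat\theta\|_1)+\delta. \tag{3.2}$$
Now use
$$\|\theta\|_1-\|\widehat\theta\|_1\le2\big\|u|_S\big\|_1-\|u\|_1\le2\sqrt s\,\|u\|-\|u\|_1$$
and $2\lambda\sqrt s\,\|u\|\le\frac l4\|u\|^2+4s\lambda^2/l$. ∎

## 4. Concentration bounds

### 4.1. An exponential inequality at arbitrary sampling times

Without a spectral gap, $\langle g\rangle_n$ need not be close to $\mu(g)$. We show that functions of the form $g=\mathcal SF$ are an exception. We need a version of Wang's inequality [33], and we include the coupling proof in the manner of [3].

**Lemma 4.1.** *For measurable $f\ge0$, $t>0$ and all $x,y$,*
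$$(P_tf(x))^2\le P_t(f^2)(y)\,\exp\Big(\frac{4K\|x-y\|^2}{\min(t,1)}\Big).$$

*Proof.* It suffices to work on $\mathbb R^d$. Let $X_0=x$, $\tau=\min(t,1/K)$ and $Y_r=X_r+(1-r/\tau)^+(y-x)$. Then $Y_0=y$, $Y_t=X_t$ and
$$dY_r=-b(Y_r)\,dr+dW_r+a_r\,dr,\qquad\|a_r\|\le\frac{2\|x-y\|}{\tau}1_{\{r<\tau\}}.$$
Put $Z=\exp(-\int_0^t a_r^\star dW_r-\frac12\int_0^t\|a_r\|^2dr)$. By Girsanov's theorem, $\mathbb E[Zf(Y_t)^2]=P_t(f^2)(y)$. Also $\mathbb E[Z^{-1}]\le\exp(4\|x-y\|^2/\tau)$. The Cauchy–Schwarz inequality and $\tau\ge\min(t,1)/K$ finish the proof. ∎

Assume (A). For $t>0$ the law of $X_t$ has a density $\rho_t$ with respect to $\mu$. Define
$$\Sigma=\log\rho_{t_1}(X_{t_1})-\log\rho_{t_{n+1}}(X_{t_{n+1}}). \tag{4.1}$$
This is the entropy production along the trajectory in the sense of [29]. The following theorem is the key result of the paper.

**Theorem 4.2.** *Assume (A). Let $F$ be a $C^1$ vector field with $\sup_x\|\nabla F(x)\|_{\rm row}\le1/2$. For every initial law and every sampling design,*
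$$\mathbb E\exp\Big(\frac N2\Big[\langle\mathcal SF\rangle_n-5K\|F\|_n^2-\|\nabla F\|_n^2\Big]-\frac\Sigma2\Big)\le1 .$$

*Proof.* Let $\Psi_k(x)=x+w_kF(x)$. The map $w_kF$ is a contraction for the supremum norm, so $\Psi_k$ is a bijection of $\mathbb R^d$. All eigenvalues of $w_k\nabla F$ have modulus at most $1/2$. Hence $\Psi_k$ is a $C^1$ diffeomorphism with positive Jacobian determinant. In the periodic case it induces a diffeomorphism of the torus. Define
$$h_k(x)=\det\nabla\Psi_k(x)\,\exp\big(2V(x)-2V(\Psi_k(x))-4Kw_k\|F(x)\|^2\big).$$

Let $t=t_{k+1}-t_k$ and $f\ge0$. We apply Lemma 4.1 with $y=\Psi_k(x)$, change variables, and use the invariance of $\mu$:
$$\begin{aligned}\int h_k\,(P_tf)^2\,d\mu&\le\int P_t(f^2)(\Psi_k(x))\,e^{-2V(\Psi_k(x))}\det\nabla\Psi_k(x)\,dx\\&=\int P_t(f^2)\,d\mu=\int f^2\,d\mu.\end{aligned} \tag{4.2}$$
Set $f_{n+1}=\rho_{t_{n+1}}^{1/2}$ and $f_k=h_k^{1/2}P_{t_{k+1}-t_k}f_{k+1}$ for $k=n,\dots,1$. By (4.2), $\int f_1^2\,d\mu\le1$. The Markov property and the Cauchy–Schwarz inequality give
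$$\mathbb E\Big[e^{-\Sigma/2}\prod_{k=1}^nh_k(X_{t_k})^{1/2}\Big]=\int\rho_{t_1}^{1/2}f_1\,d\mu\le1. \tag{4.3}$$

It remains to bound $h_k$ from below. For complex $|z|\le1/2$ we have $|\log(1+z)-z|\le|z|^2$. By Schur's inequality, the squared moduli of the eigenvalues of a matrix $A$ sum to at most $\|A\|^2$. Therefore
$$\log\det\nabla\Psi_k\ge w_k\operatorname{div}F-w_k^2\|\nabla F\|^2.$$
By (2.1) and Taylor's formula,
$$2V\circ\Psi_k-2V\le2w_k\langle b,F\rangle+Kw_k^2\|F\|^2.$$
Since $w_k\le1$, we obtain $\log h_k\ge w_k(\mathcal SF-5K\|F\|^2-\|\nabla F\|^2)$. Inserting this in (4.3) proves the theorem. ∎

**Remark 4.3.** Bounding exponential moments by products of operator norms is a standard method [21], in which the norms are usually estimated through a spectral gap. The estimate (4.2) needs no gap. For variances, the special role of functions in the range of the generator goes back to Kipnis and Varadhan [19]. Note also that Theorem 4.2 restricts only $\|\nabla F\|_{\rm row}$, so $F$ may act on all $d$ coordinates at once. For this reason $\Sigma$ enters the total error once, and not once for each block.

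We next bound $\Sigma$. The relative entropy $H(t)=\int\rho_t\log\rho_t\,d\mu$ is non-negative and non-increasing. Put
$$H_*=4K\,\mathbb E\int\operatorname{dist}(X_0,y)^2\,\mu(dy).$$
On the torus, $H_*\le40Kd$ for every initial law.

**Lemma 4.4.** *Assume (A). If $X_0\sim\mu$, then $\Sigma=0$. If $H_*<\infty$, then*
$$\mathbb E\Sigma^+\le1+H(t_1)-H(t_{n+1})\le1+H_*.$$
*If, in addition, all observation times are delayed by one independent variable that is uniform on $[0,T_0]$, then*
$$\mathbb E\Sigma^+\le1+H_*\,(t_{n+1}-t_1)/T_0.$$

*Proof.* The first claim is clear. Suppose that $X_0=x$. In Lemma 4.1 with $t=1$, move the exponential to the left and integrate against $\mu(dy)$. By Jensen's inequality,
$$\Big(\int f\rho_1\,d\mu\Big)^2\le e^{H_*}\int f^2\,d\mu\qquad\text{for all }f\ge0.$$
Hence $H(1)\le\log\int\rho_1^2\,d\mu\le H_*$. Convexity of the entropy extends the bound $H(1)\le H_*$ to all initial laws.

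Next, $\mathbb E\Sigma=H(t_1)-H(t_{n+1})$, and by invariance
$$\mathbb E\Sigma^-\le\mathbb Ee^{-\Sigma}\le\int P_{t_{n+1}-t_1}\rho_{t_{n+1}}\,d\mu=1.$$
Finally, monotonicity and non-negativity of $H$ give $\int_0^{T_0}(H(t_1+a)-H(t_{n+1}+a))\,da\le(t_{n+1}-t_1)H(1)$. ∎

### 4.2. Control of the probabilities $\mathbb P(\mathcal T)$ and $\mathbb P(\mathcal T')$

From now on we take
$$\lambda_1=700KR\Lambda\,\sigma\sqrt{\frac qN},\qquad\delta=20KR\Lambda\,\frac{q+\Sigma^+}{N}. \tag{4.4}$$

**Theorem 4.5.** *Assume (B) and $\lambda\ge\lambda_1$. Then $\mathbb P(\mathcal T')\ge1-\varepsilon/4$. If also (A) holds and $\sigma^2N\ge q$, then $\mathbb P(\mathcal T)\ge1-3\varepsilon/4$.*

*Proof.* See Sections 6.1 and 6.2. ∎

## 5. Error bounds for the Lasso estimator

### 5.1. Langevin diffusions

**Theorem 5.1.** *Assume (A) and (B), and let $b=b_{\theta_0}$ with $\theta_0\in\Theta$ and $\|\theta_0\|_0\le s$. Take $\lambda=\lambda_1$. For every initial law and every sampling design with $\sigma^2N\ge q$, with probability at least $1-\varepsilon$,*
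$$\|\widehat\theta-\theta_0\|^2\le\frac{16s\lambda_1^2}{l^2}+\frac{4\delta}l\le C(K,R,\Lambda)\Big(\frac{\sigma^2sq}{l^2N}+\frac{q+\Sigma^+}{lN}\Big). \tag{5.1}$$
*On the same event, for every block $J$, the bound (5.1) holds for $\|(\widehat\theta-\theta_0)|_J\|^2$ with $s$ replaced by $\|\theta_0|_J\|_0$. Moreover,*
$$\|\widehat\theta-\theta_0\|^2\le\frac{3\lambda_1\|\theta_0\|_1+2\delta}{l}. \tag{5.2}$$

*Proof.* By Theorem 4.5 we may work on $\mathcal T\cap\mathcal T'$. Theorem 3.2 with $\theta=\theta_0$ gives (5.1), and (3.2) gives (5.2). For a block $J$, apply Theorem 3.2 to the vector $\theta$ that equals $\theta_0$ on $J$ and $\widehat\theta$ elsewhere. Fields from different blocks are pointwise orthogonal, so $\|b_{\widehat\theta}-b\|_n\ge\|b_\theta-b\|_n$, and the claim follows. ∎

The tuning parameter depends neither on $s$ nor on $\Sigma$.

**Example 5.2.** We return to Example 2.2.

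(i) For oscillator networks, Lemma 4.4 gives
$$\|\widehat\theta-\theta_0\|^2=O_{\mathbb P}\Big(\frac{s\log d+d}{N}\Big)$$
from any initial state. If no node is isolated, then $s\ge d$ and the initial state does not affect the rate.

Suppose that all degrees are at most $\bar s$ and all non-zero couplings have modulus at least $\theta_{\min}$. In equilibrium, the blockwise bound shows that thresholding $\widehat\theta$ at $\theta_{\min}/2$ recovers the graph with probability at least $1-\varepsilon$ once
$$N\ge C(R,\varepsilon)\,\bar s\,\theta_{\min}^{-2}\log d .$$
From an arbitrary initial state the same holds with probability at least $1-2\varepsilon$ after the random delay of Lemma 4.4 with $T_0=d(t_{n+1}-t_1)$. This delay does not depend on the mixing time.

(ii) For the particle system in equilibrium, the squared error is $O_{\mathbb P}(s\log p/(dN))$. This is the rate stated in [9] for linear models under continuous observation and strong monotonicity. Here it holds at any coupling strength and for any design, including $n=1$.

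(iii) For soft spins and symmetric Ornstein–Uhlenbeck models in equilibrium with uniformly sub-Gaussian coordinates, the squared error is $O_{\mathbb P}(s\log^2d/N)$. No spectral gap enters. The second logarithm comes from the unbounded dictionary, and we do not claim that it is necessary. ∎

We now show that the rate for networks is optimal for every design. Let $\mathcal G$ be the set of symmetric $\theta\in\Theta$ in Example 2.2(i) with at most $\bar s$ non-zero entries in each row. Put
$$\psi=d\,\min\Big\{\frac{\bar s\log d}N,\ \sqrt{\frac{\log d}N},\ 1\Big\}.$$

**Theorem 5.3** (Minimax rate). *There are numerical constants $c,d_0>0$ such that the following holds for $d\ge d_0$, $1\le\bar s\le\sqrt d$, $R\ge1$ and every sampling design.*

*(i) For every initial law, the estimator (3.1) with $\lambda=\lambda_1$ satisfies*
$$\sup_{\theta\in\mathcal G}\mathbb P_\theta\big(\|\widehat\theta-\theta\|^2>C(R,\varepsilon)\,\psi\big)\le2\varepsilon.$$

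*(ii) Even if the process is known to be stationary, every estimator $\widetilde\theta$ satisfies*
$$\sup_{\theta\in\mathcal G}\mathbb P_\theta\big(\|\widetilde\theta-\theta\|^2\ge c\,\psi\big)\ge1/2.$$

*Proof.* See Section 6.4. ∎

### 5.2. Drifts that are not gradients

Assumption (A) cannot be dropped from a result that is uniform over designs. The drifts $\pm\sin(x_2)e_1$ on $\mathbb T^2$ both preserve the uniform law. For fixed $n$, the laws of the two stationary samples merge in total variation as the gaps tend to infinity, although $N=n$. A fixed sampling step is nevertheless sufficient, as we now show for networks.

**(C)** We have $\phi_0=0$. The blocks are $J_1,\dots,J_d$, and $\phi_j=\varphi_je_i$ for $j\in J_i$, where $|\varphi_j|\le\Lambda$ and $|\operatorname{tr}\nabla^2\varphi_j|\le\Lambda$. Moreover $b=b_{\theta_0}$ with $\theta_0\in\Theta$ and $\|\theta_0|_{J_i}\|_0\le\bar s$ for all $i$.

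In this subsection we observe $X$ at $t_k=1+(k-1)\Delta$ for $k=1,\dots,n+1$, with $\Delta\le1$. Thus $w_k=\Delta$ and $N=n\Delta$. Define
$$Y_k^i=\Delta^{-1}\sin(X^i_{t_k}-X^i_{t_{k+1}}),\qquad B_\theta(x)=\mathbb E_\theta[Y_1\mid X_{t_1}=x]-b_\theta(x).$$
The sine makes $Y_k$ well defined on both state spaces. The discretisation bias $B_\theta$ can be evaluated by simulating the model.

We remove this bias iteratively, starting from $\theta^{(0)}=0$. Given $\vartheta=\theta^{(m)}$, compute
$$\widetilde\theta\in\operatorname*{argmin}_{\theta\in\Theta}\Big(\frac1n\sum_{k=1}^n\|Y_k-B_\vartheta(X_{t_k})-b_\theta(X_{t_k})\|^2+\lambda_1\|\theta\|_1\Big). \tag{5.3}$$
Then obtain $\theta^{(m+1)}$ by keeping, in each block, the $\bar s$ entries of $\widetilde\theta$ of largest modulus.

**Theorem 5.4.** *Assume (B) and (C). There is $c=c(K,R,\Lambda)>0$ with the following property. If $\Delta\le c\min(1,\sqrt{l/\bar s})$, then for every initial law, with probability at least $1-\varepsilon$,*
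$$\max_i\big\|(\theta^{(m)}-\theta_0)|_{J_i}\big\|\le2^{-m}R+\frac{16\sqrt{\bar s}\,\lambda_1}{l}\qquad\text{for all }m\ge0.$$

*Proof.* See Section 6.5. ∎

No invariant law is needed here. The theorem covers directed oscillator networks whose rows and columns have $l_1$-norm at most $R$. After logarithmically many iterations their total squared error is $O_{\mathbb P}(d\bar s\log d/(n\Delta))$. By Theorem 5.3(ii) this is optimal when $\bar s\le\sqrt d$ and $n\Delta\ge\bar s^2\log d$. We do not know whether the threshold for $\Delta$ must depend on $\bar s$.

## 6. Proofs

### 6.1. The set $\mathcal T$

We first bound the noise on a lattice and then extend the bound by random rounding. This is Maurey's sampling argument, used for $l_1$ penalties in [5]. Put
$$\alpha=\frac1{20KR\Lambda},\qquad\eta=\frac1\sigma\sqrt{\frac qN}\le1,\qquad\Xi(u)=\langle\mathcal SF_u\rangle_n-Q(u).$$

*Step 1: the lattice.* For $v\in3\Theta$, conditions (B)(a) and (b) give $\|\nabla(2\alpha F_v)\|_{\rm row}\le6\alpha R\Lambda\le1/2$. We apply Theorem 4.2 to $2\alpha F_v$. Since $10K\alpha\le1/2$ and $2\alpha\le1/(2\Lambda)$,
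$$\mathbb E\exp(\alpha N\,\Xi(v)-\Sigma/2)\le1.$$
Moreover,
$$\sum_{z\in\mathbb Z^p}(3p)^{-\|z\|_1}=\Big(1+\frac2{3p-1}\Big)^p\le e.$$
By Markov's inequality, with probability at least $1-\varepsilon/2$,
$$\sum_{v\in\eta\mathbb Z^p\cap3\Theta}(3p)^{-\|v\|_1/\eta}\exp(\alpha N\,\Xi(v)-\Sigma/2)\le\frac{2e}\varepsilon\le e^q.$$
As $\log(3p)\le2q$, on this event
$$\Xi(v)\le\frac{2q}{\alpha N\eta}\|v\|_1+\delta\qquad\text{for all }v\in\eta\mathbb Z^p\cap3\Theta. \tag{6.1}$$
The variable $\langle\chi_j^2\rangle_n$ has $L^q$-norm at most $\sigma^2$, so it exceeds $e^3\sigma^2$ with probability at most $e^{-3q}$. Hence, outside an event of probability $pe^{-3q}\le\varepsilon/4$,
$$\max_jQ(e_j)\le11\sigma^2. \tag{6.2}$$

*Step 2: rounding.* Fix a sample point at which (6.1) and (6.2) hold, and let $u\in2\Theta$. For each block $J$ put $m_J=\lceil\|u|_J\|_1/\eta\rceil$ and draw $m_J$ random vectors, all draws being independent. Each of them equals $\eta\operatorname{sign}(u_j)e_j$ with probability $|u_j|/(\eta m_J)$ for $j\in J$, and equals zero otherwise.

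Let $v$ be the sum of all these vectors, and write $\mathbb E'$ for expectation over the draws. Then $v\in\eta\mathbb Z^p$ and $\|v|_J\|_1\le2R+\eta\le3R$. Also
$$\mathbb E'v=u,\qquad\mathbb E'\|v\|_1=\|u\|_1.$$
Since $Q$ is a non-negative quadratic form, independence gives
$$\mathbb E'Q(v)\le Q(u)+\eta\sum_j|u_j|Q(e_j)\le Q(u)+11\eta\sigma^2\|u\|_1 .$$
Averaging (6.1) therefore yields
$$\Xi(u)\le(40KR\Lambda+11)\,\sigma\sqrt{q/N}\,\|u\|_1+\delta\le\frac\lambda4\|u\|_1+\delta .$$
Thus $\mathbb P(\mathcal T)\ge1-3\varepsilon/4$. ∎

### 6.2. The set $\mathcal T'$

We use the Clark–Ocone formula [27] in the following form. If $g$ is $C^1$ with gradient of polynomial growth and $0\le t'\le t$, then
$$g(X_t)=P_{t-t'}g(X_{t'})+\int_{t'}^t\mathbb E\big[D_{r,t}^\star\nabla g(X_t)\,\big|\,\mathcal F_r\big]^\star dW_r. \tag{6.3}$$
Here $D_{r,t}$ solves $\partial_tD_{r,t}=-\nabla b(X_t)D_{r,t}$ with $D_{r,r}=I$, so that
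$$\|D_{r,t}-I\|_{\rm op}\le e^{K(t-r)}-1.$$
We also use the exponential inequality for a stochastic integral $M$ with quadratic variation $[M]$:
$$\mathbb P\big(|M|>\sqrt{6qv},\ [M]\le v\big)\le2e^{-3q},\qquad v>0. \tag{6.4}$$

Let $\tau=1/K\le1$ and define the matrix function
$$\Gamma_{jj'}=\langle\phi_j,\phi_{j'}\rangle-\Lambda^{-1}\langle\nabla\phi_j,\nabla\phi_{j'}\rangle.$$
It is block diagonal by (B)(a). By (B)(c), the matrix $\bar\Gamma=N^{-1}\sum_kw_kP_\tau\Gamma(X_{t_k-\tau})$ satisfies $u^\star\bar\Gamma u\ge l\|u\|^2$.

Fix $j,j'$ and put $g=\Gamma_{jj'}$. By (B)(b), $\|\nabla g(X_{t_k})\|$ has $L^{2q}$-norm at most $4\Lambda\sigma$. By (6.3),
$$M:=N\big(\langle g\rangle_n-\bar\Gamma_{jj'}\big)=\int\sum_kw_k1_{\{t_k-\tau\le r\le t_k\}}\,\zeta_{k,r}^\star\,dW_r,$$
where $\|\zeta_{k,r}\|$ has $L^{2q}$-norm at most $4e\Lambda\sigma$.

The intervals $[t_k,t_k+w_k)$ are disjoint and have length at most one. Hence $\sum_kw_k1_{\{r\le t_k\le r+\tau\}}\le2$ for every $r$. By the Cauchy–Schwarz inequality,
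$$[M]\le2\sum_kw_k\int_{t_k-\tau}^{t_k}\|\zeta_{k,r}\|^2\,dr.$$
The $L^q$-norm of $[M]$ is therefore at most $32e^2\Lambda^2\sigma^2N$. So $[M]\le32e^5\Lambda^2\sigma^2N$ outside an event of probability $e^{-3q}$. By (6.4) and a union bound, outside an event of probability $3p^2e^{-3q}\le\varepsilon/4$,
$$\max_{j,j'}\big|\langle\Gamma_{jj'}\rangle_n-\bar\Gamma_{jj'}\big|\le170\,\Lambda\sigma\sqrt{q/N}.$$
For $u\in2\Theta$ we have $\sum_J\|u|_J\|_1^2\le2R\|u\|_1$. Since both matrices are block diagonal,
$$u^\star\langle\Gamma\rangle_nu\ge l\|u\|^2-340R\Lambda\sigma\sqrt{q/N}\,\|u\|_1\ge l\|u\|^2-\frac\lambda2\|u\|_1.$$
This is the inequality defining $\mathcal T'$, and Theorem 4.5 is proved. ∎

### 6.3. Proof of Proposition 2.1

Let $X_0=x$, $t=1/K$ and $a_k=(\mathbb E\|\nabla^kg(X_t)\|^2)^{1/2}$.

*Step 1: an interpolation inequality.* Let $0<h\le t/4$ and $t'\in[t-h,t]$. Then $\|D_{t',t}-I\|_{\rm op}\le1/3$. Applying (6.3) to the components of $\nabla g$ shows that $\nabla g(X_t)-\mathbb E[\nabla g(X_t)\mid\mathcal F_{t'}]$ has $L^2$-norm at most $\frac43\sqrt h\,a_2$.

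Consequently, on $[t-h,t]$ the integrand in (6.3) has $L^2$-norm at least $\frac23a_1-\frac43\sqrt h\,a_2$. Itô's isometry gives $a_0\ge\sqrt h\,(\frac23a_1-\frac43\sqrt h\,a_2)$. The same argument applies to the tensor-valued function $\nabla^{k-1}g$. With $\gamma=2\sqrt h$ we obtain
$$a_k\le\frac3\gamma\,a_{k-1}+\gamma\,a_{k+1},\qquad k\ge1,\quad0<\gamma\le K^{-1/2}. \tag{6.5}$$
For linear $g$ we have $a_2=0$, and (ii) follows.

In the rest of the proof, constants do not depend on $d$, $g$ or $x$. We claim that for every $k\ge1$ and $\gamma>0$ there is $C$ with $a_k\le Ca_0+\gamma a_{k+1}$. For $k=1$ this is (6.5). For the induction step, insert $a_{k-1}\le Ca_0+(\gamma/6)a_k$ in (6.5). This gives $a_k\le C'a_0+2\gamma a_{k+1}$, and $\gamma$ can be taken arbitrarily small. Chaining these bounds, for every $M$ and $\gamma>0$,
$$\sum_{k<M}a_k\le C(K,M,\gamma)\,a_0+\gamma\,a_M. \tag{6.6}$$

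*Step 2: closing the inequalities.* Let $g$ be as in (i) and put $M=2mr+1$. Suppose that $\beta$ is a multi-index with $|\beta|=M$ and $\partial^\beta g\not\equiv0$. Then $\beta$ has at most $r$ non-zero entries, so $\beta_i\ge2m+1$ for some $i$. The identity
$$\partial_i\prod_{k=1}^m(\partial_i^2+k^2)\,g=0$$
expresses $\partial^\beta g$ as a linear combination of $\partial^{\beta-2ke_i}g$, $1\le k\le m$, with coefficients depending only on $m$. These multi-indices have the same support as $\beta$. Each of them therefore arises from at most $r$ choices of $\beta$.

Since $\|\nabla^kg\|^2=\sum_{|\beta|=k}(k!/\beta!)(\partial^\beta g)^2$, it follows that $a_M\le C(m,r)\sum_{k<M}a_k$. Taking $\gamma$ small in (6.6), we conclude that
$$\sum_{k<M}a_k\le C(K,m,r)\,a_0. \tag{6.7}$$

*Step 3: the coefficients.* Fix a set $S$ of $r$ coordinates and a point $y$. Consider the multi-indices $\beta$ with support $S$ and entries at most $2m$. The numbers $\partial^\beta g(y)$ involve only frequencies $\kappa$ with support $S$. They are obtained from the numbers $c_\kappa e^{\mathrm i\langle\kappa,y\rangle}$ by the $r$-th tensor power of the invertible Vandermonde matrix
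$$\big((\mathrm ik)^\nu\big)_{1\le\nu\le2m,\ 0<|k|\le m}.$$
Inverting it and summing over $S$ gives
$$\sum_\kappa|c_\kappa|^2\le C(m,r)\sum_{k<M}\|\nabla^kg(y)\|^2.$$
Put $y=X_t$, take expectations and apply (6.7). Since (6.7) also bounds $a_1$, this proves (i). ∎

### 6.4. Proof of Theorem 5.3

*Upper bound.* We always have $\|\widehat\theta-\theta\|^2\le4R^2d$. This suffices when $\sigma^2N<q$, because then $\psi\ge c(\varepsilon)d$. Otherwise, Lemma 4.4 gives $\Sigma^+\le(1+80Rd)/\varepsilon$ with probability at least $1-\varepsilon$. The other two terms of $\psi$ follow from (5.1) and (5.2), using $s\le d\bar s$, $\|\theta\|_1\le Rd$ and $N\ge1$.

*Lower bound.* Below, $C$ denotes numerical constants and $\mathbb P_\theta^n$ is the law of the stationary sample. We first show that for a numerical $c_0>0$ and all symmetric $\theta$ with zero diagonal and $\|\theta\|_{\rm op}\le c_0$,
$$\mathrm{KL}(\mathbb P_\theta^n\,|\,\mathbb P_0^n)\le CN\|\theta\|^2. \tag{6.8}$$

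*Step 1: the invariant law.* Let $G(x)=\sum_{i<j}\theta_{ij}\cos(x_i-x_j)$. Then $b_\theta=-\nabla G$, and the invariant law $\mu_\theta$ has density proportional to $e^{2G}$ with respect to the uniform law $\mu_0$. Since $\operatorname{tr}\nabla^2G=-2G$, integration by parts gives $\mu_\theta(\|b_\theta\|^2)=\mu_\theta(G)$.

As $\mu_0(G)=0$, Jensen's inequality gives $\mathrm{KL}(\mu_\theta|\mu_0)\le2\mu_\theta(G)$. The entropy inequality
$$4\mu_\theta(G)\le\mathrm{KL}(\mu_\theta|\mu_0)+\log\mu_0(e^{4G})$$
then yields $2\mu_\theta(G)\le\log\mu_0(e^{4G})$.

We use the moment generating function form of the Hanson–Wright inequality [28]. If $\xi$ has independent centred entries in $[-1,1]$, and $A$ has zero diagonal and operator norm below a numerical constant, then $\mathbb E\exp(\xi^\star A\xi)\le\exp(C\|A\|^2)$. Under $\mu_0$, the function $4G$ is the sum of two such forms, in $(\cos x_i)$ and in $(\sin x_i)$. The Cauchy–Schwarz inequality therefore gives
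$$\mathrm{KL}(\mu_\theta|\mu_0)+\mu_\theta(\|b_\theta\|^2)\le C\|\theta\|^2. \tag{6.9}$$

*Step 2: the transitions.* Let $f(t)$ and $I(t)$ be the relative entropy and the relative Fisher information of $P_t^\theta(x,\cdot)$ with respect to $P_t^0(x,\cdot)$. Both kernels have smooth positive densities for $t>0$, and $f(0+)=0$ by Girsanov's theorem. The Fokker–Planck equations give
$$f'(t)\le-\tfrac12I(t)+\sqrt{I(t)\,P_t^\theta(\|b_\theta\|^2)(x)}\le-\tfrac14I(t)+P_t^\theta(\|b_\theta\|^2)(x).$$

The heat kernel on the circle satisfies a logarithmic Sobolev inequality uniformly in $t$. Indeed, for $t\le1$ it is the image of a Gaussian law of variance $t$ under a 1-Lipschitz map, and for $t\ge1$ its density is bounded above and below. By tensorisation, $f\le C_0I$ for a numerical $C_0$; see [4, Chapter 5] for these facts.

Gronwall's lemma, invariance and (6.9) now give
$$\int\mathrm{KL}\big(P_t^\theta(x,\cdot)\,|\,P_t^0(x,\cdot)\big)\,\mu_\theta(dx)\le C\min(t,1)\,\|\theta\|^2.$$
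The chain rule for relative entropy proves (6.8).

*Step 3: a packing.* For a small numerical $c_1\le\min(c_0,1)$ put
$$a=\max\big\{1,\min(\bar s,\lfloor\sqrt{N/\log d}\rfloor)\big\},\qquad\gamma=c_1\min\big(1,\sqrt{\log d/N}\big).$$
Then $a\gamma\le c_1$ and $da\gamma^2\ge c_1^2\psi/2$.

Choose $a$ left groups and $a$ right groups of vertices, all disjoint and of size $m=\lfloor d/(2a)\rfloor$. Join each left group to each right group by a perfect matching. The resulting graph has maximal degree $a$ and $M=a^2m\ge ad/4$ edges.

There are $(m!)^{a^2}\ge(m/e)^M$ such graphs. At most $2^Mm^{M/2}$ of them share more than $M/2$ edges with a given one. For $d\ge d_0$ we have $m\ge\sqrt d/4$, and a greedy choice produces at least
$$\big(\sqrt m/(2e)\big)^M\ge d^{M/5}$$
graphs, any two of which share at most $M/2$ edges.

Multiply their adjacency matrices by $\gamma$. The resulting parameters lie in $\mathcal G$ and satisfy
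$$\|\theta\|_{\rm op}\le c_0,\qquad\|\theta\|^2=2M\gamma^2,\qquad\|\theta-\theta'\|^2\ge2M\gamma^2\quad(\theta\ne\theta').$$
By (6.8), $\mathrm{KL}(\mathbb P_\theta^n|\mathbb P_0^n)\le2Cc_1^2M\log d$. Fano's inequality gives, for every estimator,
$$\max_\theta\mathbb P_\theta\Big(\|\widetilde\theta-\theta\|^2\ge\frac{M\gamma^2}2\Big)\ge1-\frac{2Cc_1^2M\log d+\log2}{(M/5)\log d}.$$
The right side is at least $1/2$ if $c_1$ is small and $d_0$ is large. Since $M\gamma^2\ge c_1^2\psi/8$, the proof is complete. ∎

### 6.5. Proof of Theorem 5.4

Here $C$ denotes constants depending only on $R$ and $\Lambda$. We may assume that $\Delta\le1/K$.

*Step 1: dependence of the bias on the parameter.* Let $X^\theta$ be the diffusion with drift $b_\theta$ started at $x$. For $j\in J_i$ put $g_j(y)=\cos(x_i-y_i)\varphi_j(y)$. Itô's formula for $e^{t/2}\sin(x_i-X_t^{\theta,i})$ gives
$$B_\theta^i(x)=\sum_{j\in J_i}\theta_j\big(\bar\varphi_j^\theta-\varphi_j(x)\big),\qquad\bar\varphi_j^\theta=\frac1\Delta\int_0^\Delta e^{-(\Delta-t)/2}\,\mathbb Eg_j(X_t^\theta)\,dt.$$
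For $\theta\in\Theta$, each component of $b_\theta$ is bounded by $R\Lambda$ and is $R\Lambda$-Lipschitz for the supremum norm. Also $|g_j|$, $\|\nabla g_j\|_1$ and $|\operatorname{tr}\nabla^2g_j|$ are at most $C$. Dynkin's formula therefore gives $|\bar\varphi_j^\theta-\varphi_j(x)|\le C\Delta$.

Let $\theta,\vartheta\in\Theta$ and $\omega=\max_i\|(\theta-\vartheta)|_{J_i}\|_1$. Drive $X^\theta$ and $X^\vartheta$ by the same Brownian motion. Gronwall's lemma gives $\|X_t^\theta-X_t^\vartheta\|_\infty\le Ct\omega$ for $t\le1$, so $|\bar\varphi_j^\theta-\bar\varphi_j^\vartheta|\le C\Delta\omega$. Together these bounds show that
$$\sup_{x,i}|B_\theta^i(x)-B_\vartheta^i(x)|\le C\Delta\max_i\big\|(\theta-\vartheta)|_{J_i}\big\|_1. \tag{6.10}$$

*Step 2: the noise.* For $j\in J_i$ let
$$\xi_j=\frac1n\sum_k\varphi_j(X_{t_k})\big(Y_k^i-\mathbb E[Y_k^i\mid\mathcal F_{t_k}]\big).$$
Applying (6.3) conditionally on each $\mathcal F_{t_k}$ shows that $N\xi_j$ is a stochastic integral with quadratic variation at most $e^2\Lambda^2N$. By (6.4), $\|\xi\|_\infty\le\lambda_1/4$ outside an event of probability $2pe^{-3q}\le\varepsilon/4$.

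The argument of Section 6.2 does not use (A), and it applies to the weights $w_k=\Delta$. We may thus work on $\mathcal T'\cap\{\|\xi\|_\infty\le\lambda_1/4\}$. This event does not depend on the iteration.

*Step 3: one iteration.* Put $E_m=\max_i\|(\theta^{(m)}-\theta_0)|_{J_i}\|$ and $\vartheta=\theta^{(m)}$. Both $\vartheta$ and $\theta_0$ lie in $\Theta$ and have at most $\bar s$ non-zero entries in each block. By (6.10),
$$\beta:=\sup_{x,i}|B_\vartheta^i(x)-B_{\theta_0}^i(x)|\le C\Delta\sqrt{\bar s}\,E_m .$$
Problem (5.3) splits over the blocks. For $u=(\widetilde\theta-\theta_0)|_{J_i}$, comparison with $\theta_0$ gives
$$\|F_u\|_n^2\le2\langle\xi,u\rangle+2\beta\|F_u\|_n+\lambda_1\big(2\sqrt{\bar s}\,\|u\|-\|u\|_1\big).$$
Using $2\beta\|F_u\|_n\le\frac12\|F_u\|_n^2+2\beta^2$ and the definition of $\mathcal T'$, we get
$$\frac l2\|u\|^2\le\frac12\|F_u\|_n^2+\frac{\lambda_1}2\|u\|_1\le2\beta^2+2\lambda_1\sqrt{\bar s}\,\|u\|.$$
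Hence $\|u\|\le2\beta/\sqrt l+4\lambda_1\sqrt{\bar s}/l$.

In each block, $\theta^{(m+1)}$ is a best $\bar s$-sparse approximation of $\widetilde\theta$. Thresholding therefore at most doubles the distance to $\theta_0$, and
$$E_{m+1}\le C\Delta\sqrt{\bar s/l}\;E_m+\frac{8\sqrt{\bar s}\,\lambda_1}l.$$
For $c$ small enough, the coefficient of $E_m$ is at most $1/2$. Since $E_0\le R$, the theorem follows by iteration. ∎
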